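\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\e{\varepsilon}
\newcommand\hrho{{\{\rho\}}}
\newcommand\hsigma{{\{\sigma\}}}
\newcommand\Ran{\R_{\mathrm{an}}}
\newcommand\secref[1]{\S\ref{#1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

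\title{A short proof of the cellular parametrization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cellular parametrization theorem of
Binyamini and Novikov. It includes the complex and real versions,
uniformity over subanalytic families, and the polynomial bounds of the
algebraic case, and it produces prepared maps directly.

The proof is an induction on the number of variables. Its main tool is
one estimate, derived from Montel's theorem, for functions on a complex
cell that omit two values. The refinement theorem, the clustering of
zeros and the cellular preparation theorem of the original proof are
not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This section recalls what the cellular parametrization theorem says and
how it has been proved so far. We then explain where the present
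argument departs from the earlier ones and which ideas it takes from
them. The formal statement is Theorem~\ref{thm:cpt}
in~\secref{sec:statement}.

\subsection{Cellular parametrizations}

Remove $n$ points from a disc. What remains can be covered by discs,
punctured discs and annuli, each of which can be enlarged by a fixed
factor without meeting the removed points. The number of pieces is
polynomial in $n$, however close the points are to each other.

Binyamini and Novikov \cite{BN} found an analog in several variables.
The pieces are \emph{complex cells}: towers of discs and annuli whose
radii are holomorphic functions of the preceding coordinates. The
points are replaced by the zeros of finitely many holomorphic
functions. Their cellular parametrization theorem (CPT)
\cite[Theorem~8]{BN} gives covers of bounded size in subanalytic
families, and of polynomial size for algebraic functions. From it they
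derived polynomial bounds in the Yomdin--Gromov algebraic lemma, with
consequences for the entropy of analytic maps and for rational points.
We give a new proof of the whole CPT, which uses no result of
\cite{BN}.

\subsection{Earlier proofs}

The proof in \cite[\S\S5--8]{BN} has several layers. The hyperbolic
geometry of cells gives three fundamental lemmas. These yield a
refinement theorem, which widens the extension of a cell, and a
procedure for clustering the zeros in the fibers, which has a separate
real version. Next comes a cellular Weierstrass theorem, proved by
different methods in the algebraic and analytic cases. An induction on
both length and dimension then gives the CPT, but with maps that are
not prepared. This is repaired by a preparation theorem, whose proof
applies the Weierstrass theorem with one additional variable.

Binyamini \cite{B} proved an effective version for log-Noetherian
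functions. Binyamini, Carmon and Novikov \cite{BCN} extended the
theorem to sharply o-minimal structures; see also \cite{Ca}. Their
proof retains the refinement theorem, Weierstrass cells and the
separate preparation step. It also shows that the complexity of the
maps need not depend on the number of functions, and it does not rely
on the definability of Laurent coefficients. Our proof shares these two
features. We do not treat the settings of \cite{B,BCN}.

\subsection{The present proof}

There are three changes.
\begin{enumerate}
\item For polynomials in the last variable, the base is covered only
  once, compatibly with a list of functions that records all collisions
  of roots. Afterwards only power maps are applied to the base, so the
  maps are prepared automatically. There is no induction on dimension,
  and the algebraic case needs no Weierstrass theorem.
\item The piece containing a given point is read off from the distances
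  between the roots over that one point. One estimate
  (Lemma~\ref{lem:rigid}) shows that this piece avoids the roots over
  the whole base and stays inside the given extension. This replaces
  refinement, clustering and the analysis near the boundary, in both
  the complex and the real case.
\item In the analytic case, Weierstrass polynomials come from a normal
  family argument. Maps are kept prepared by passing to symmetric
  functions over the fibers of $w\mapsto w^q$.
\end{enumerate}

Several ideas come from \cite{BN}: the power covers and the bound on
their order, the ratios of differences of roots, the choice of the
nearest root as a center, and Lemma~\ref{lem:definable}.
Lemma~\ref{lem:diam} is a weak form of one of their fundamental lemmas,
and like them we use short boundary circles and the open mapping
theorem. Real parts of roots serve as centers in \cite{BN}, and earlier
in subanalytic preparation \cite{P,LR}. The list in (1) is a variant of
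Collins's projection \cite{Co}, and the use of derivatives in
Lemma~\ref{lem:derivative} is in the spirit of McCallum \cite{Mc}. That
power maps preserve preparedness is noted in \cite{BCN}.
Lemma~\ref{lem:montel} is Montel's argument for quasi-normal families
\cite{M}.

\subsection{Quoted results and asymptotic notation}
\label{sec:quoted}

Besides elementary function theory we use the following.
\begin{itemize}
\item \emph{Montel's theorem} \cite{M,S}. The holomorphic functions on
  a plane domain that omit $0$ and $1$ form a normal family for the
  spherical metric. By Marty's criterion \cite{S}, such a function on a
  disc of radius $R$ therefore has spherical derivative $O(1/R)$ at the
  center.
\item \emph{B\'ezout's inequality.} Every irreducible component of an
  intersection of $n$ hypersurfaces of degree at most $\beta$ has
  degree at most $\beta^n$.
\item \emph{O-minimality of $\Ran$} \cite{DD,D}. The fibers of a set
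  definable in $\Ran$ have a bounded number of connected components,
  and these components belong to a definable family.
\end{itemize}
We write $\poly_X(\cdots)$ for a quantity bounded by a polynomial with
positive coefficients that depends only on $X$. The constants in
$O(\cdot)$ are absolute.

\section{Complex cells and the main theorem}

In this section we give the definitions and state the theorem. They
follow \cite[\S2]{BN}, apart from the sign discussed in
Remark~\ref{rem:sign}.

\subsection{Complex cells}

\subsubsection{The general setting}

The \emph{basic fibers} are $*=\{0\}$ and
\[
 D(r)=\{|w|<|r|\},\quad D_\circ(r)=\{0<|w|<|r|\},\quad
 A(r_1,r_2)=\{|r_1|<|w|<|r_2|\},
\]
where $r\ne0$ and $0<|r_1|<|r_2|$. We call $r$ and $r_2$ \emph{outer}
radii and $r_1$ an \emph{inner} radius. The types $D_\circ$ and $A$ are
called \emph{annular}. We write $\cO_b$ for bounded holomorphic
functions.

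\begin{Def}
The only cell of length $0$ is $\C^0$. A cell of length $\ell$ is a set
\[
 \cC=\cB\odot\cF=\{(z,w):z\in\cB,\ w\in\cF(z)\}.
\]
Here the \emph{base} $\cB$ is a cell of length $\ell-1$, and $\cF$ is a
basic fiber whose radii lie in $\cO_b(\cB)$ and satisfy the above
inequalities at every point. The radii are part of the data.
\end{Def}

For $\rho>0$, the fiber $\cF^\hrho$ is obtained by dividing the outer
radius by $\delta\in(0,1)$ and multiplying the inner radius by
$\delta$, where
\[
 \rho=\frac{2\pi\delta}{1-\delta^2}\quad\text{for type }D,\qquad
 \rho=\frac{\pi^2}{2|\log\delta|}\quad\text{for annular types}.
\]
The fiber $*$ is unchanged. The \emph{extension}
$\cC^\hrho=\cB^\hrho\odot\cF^\hrho$ is defined if $\cB^\hrho$ is
defined and the radii of $\cF$ continue to it so that
$\cB^\hrho\odot\cF$ is a cell. Whenever we write an extension, we
assume or assert that it is defined.

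\subsubsection{The real setting}

A function on a cell is \emph{real} if it takes real values at real
points, and a cell is real if all its radii are real. The
\emph{positive part} $\R_+\cC$ consists of the points of $\cC$ whose
coordinates are positive, except those of type $*$. It is connected. A
real cell is invariant under conjugation. By the identity theorem, a
holomorphic function that is real on $\R_+\cC$ satisfies
$F(\bar z)=\overline{F(z)}$, and so is real.

\subsubsection{Algebraicity and definability}

A holomorphic function $F$ on a cell is \emph{algebraic of complexity
$\beta$} if $Q(z,F(z))=0$ for a nonzero polynomial $Q$ of degree at
most $\beta$. Coordinates of type $*$ are omitted from $z$ here. A cell
or a map has complexity $\beta$ if all its radii or components do.

\emph{Definable} means definable in $\Ran$, that is, globally
subanalytic. A list of cells and functions \emph{varies in a definable
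family} $\Lambda$ if the graphs of the functions and of the radii are
fibers of finitely many fixed definable sets, and the length of the
list is bounded.

\subsection{Prepared maps and covers}

\begin{Def}
A map $f:\cC\to\C^\ell$ on a cell of length $\ell$ is \emph{prepared}
if its components have the form
\[
 f_j(z)=\pm z_j^{q_j}+\phi_j(z_1,\dots,z_{j-1}),
\]
with integers $q_j\ge1$ and bounded holomorphic $\phi_j$. The minus
sign is allowed only in the real setting.
\end{Def}

A function is \emph{compatible} with its domain if it vanishes
identically or has no zeros there. A map $f$ is compatible with $F$ if
$F\circ f$ is compatible with the domain of $f$. Finitely many
holomorphic maps $f_j:\cC_j^\hsigma\to\cC^\hrho$ form a \emph{cover} of
$\cC$ if $\cC\subset\bigcup f_j(\cC_j)$. They form a \emph{real cover}
if the cells and maps are real and
$\R_+\cC\subset\bigcup f_j(\R_+\cC_j)$. The number of maps is the
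\emph{size} of the cover.

\subsection{The Cellular Parametrization Theorem}
\label{sec:statement}

\begin{Thm}[CPT]\label{thm:cpt}
Let $\rho,\sigma>0$, let $\cC$ be a (real) cell of length $\ell$, and
let $F_1,\dots,F_M\in\cO_b(\cC^\hrho)$ be (real) functions. Then $\cC$
has a (real) cover by prepared maps $f_j:\cC_j^\hsigma\to\cC^\hrho$,
each compatible with all the $F_k$. Moreover:
\begin{enumerate}
\item If $\cC^\hrho,F_1,\dots,F_M$ vary in a definable family
  $\Lambda$, the size is $\poly_\Lambda(\rho,1/\sigma)$, and the cells
  and maps vary in a definable family that depends only on $\Lambda$.
\item If $\cC^\hrho,F_1,\dots,F_M$ are algebraic of complexity $\beta$,
  the size is $\poly_\ell(\beta,M,\rho,1/\sigma)$, and the cells and
  maps have complexity $\poly_\ell(\beta)$.
\end{enumerate}
\end{Thm}

The proof is given in~\secref{sec:proof}. The complexity bound stated
in \cite{BN} is the weaker $\poly_\ell(M,\beta)$.

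\begin{Rem}\label{rem:sign}
The sign in a prepared map is absent from \cite{BN} and present in
\cite{BCN}. The real theorem is false without it. Take $\cC=D(1)$ and
$F=z-\frac12$. In any real cover by maps $z^q+\phi$, some
$f_j(\R_+\cC_j)$ is an interval $(u,v)$ with $u<\frac12\le v$. Then
$\frac12$ lies in the image of the extension, so $f_j$ is not
compatible with $F$.
\end{Rem}

\subsection{Overview of the proof}

Suppose first that the $F_k$ are polynomials in the last variable. By
induction we cover the base by cells with very wide extensions, over
which distinct roots never collide. A ratio of two differences of roots
then omits $0$ and $1$, so it is nearly constant, or stays very small,
or stays very large (\secref{sec:lemmas}).

Given a point of the fiber, let $c$ be the nearest root and $R$ its
distance from the point. If another root lies at a distance comparable
to $R$ from $c$, we put the point in a small disc whose position
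relative to these two roots is fixed. Otherwise the point lies in a
root-free annulus around $c$. Either piece is described by at most
three roots. It is therefore single-valued over a power cover of
polynomial order, and it remains root-free over the whole base
(\secref{sec:fibers}). The algebraic case follows directly, and the
analytic case is reduced to polynomials in~\secref{sec:analytic}.

\section{The principal lemmas}
\label{sec:lemmas}

In this section we prove the estimate on which the argument rests.
Boundedness of the radii plays no role here, and we do not assume it.

\subsection{Margins}

A linear scale of extensions is more convenient than $\rho$. For $t>0$
put $*^{[t]}=*$ and
\[
 D(r)^{[t]}=D((1+t)r),\quad D_\circ(r)^{[t]}=D_\circ(e^tr),\quad
 A(r_1,r_2)^{[t]}=A(e^{-t}r_1,e^tr_2),
\]
and define $\cC^{[t]}$ in the same way as $\cC^\hrho$. We call $t$ the
\emph{margin}. One has
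\begin{equation}\label{eq:margins}
 \cC^{[3/\rho]}\subset\cC^\hrho\subset\cC^{[7/\rho]},\qquad
 (\cC^{[t]})^{[t']}\subset\cC^{[t+t'+tt']}.
\end{equation}
For the first pair of inclusions, note that
$\delta^{-1}-1=2\pi/(\rho(1+\delta))$ for discs. It therefore suffices
to prove Theorem~\ref{thm:cpt} for maps $\cC_j^{[b]}\to\cC^{[a]}$ with
$0<a\le1\le b$, and with $1/a,b$ in place of $\rho,1/\sigma$ in the
bounds. The letters $a,b$ keep this meaning from now on.

\subsection{The $\nu$-cover of a cell}

Let $\Exp$ exponentiate the annular coordinates of $\cC$, and let
$R_\nu$ raise them to the power $\nu$. Both maps fix the other
coordinates. The set $\Exp^{-1}(\cC)$ is a tower of bundles with convex
fibers, so it is the universal cover of $\cC$. Its deck group $\Gamma$
consists of the translations by $2\pi i\Z$ in the annular coordinates.

A \emph{multivalued function} on $\cC$ is a holomorphic function on
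$\Exp^{-1}(\cC)$. It has \emph{period} $\nu$ if it is invariant under
$\nu\Gamma$. It is then a function on
\[
 \cC_{\times\nu}:=R_\nu^{-1}(\cC),
\]
whose annular coordinates are $e^{\zeta_j/\nu}$ for
$\zeta\in\Exp^{-1}(\cC)$. We need two observations.
\begin{itemize}
\item[(a)] A function whose $\Gamma$-orbit has $\nu$ elements has
  period $\nu$. Indeed, its stabilizer has index $\nu$ in the abelian
  group $\Gamma$.
\item[(b)] If $s$ has period $\nu$ and no zeros, then $s^{1/m}$ has
  period $m\nu$. Indeed, each element of $\nu\Gamma$ changes $\log s$
  by a constant in $2\pi i\Z$.
\end{itemize}
By (b), $\cC_{\times\nu}$ is a cell. Its radii are
$(r\circ R_\nu)^{1/\nu}$ in annular fibers and $r\circ R_\nu$ in discs.
If $\cC^{[\nu t]}$ is defined, then so is
$\cC_{\times\nu}^{[t]}:=(\cC_{\times\nu})^{[t]}$, and $R_\nu$ maps it
into $\cC^{[\nu t]}$. If $\cC$ is real, we take the radii and their
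roots positive on the positive part. Then $\cC_{\times\nu}$ is real and
$R_\nu(\R_+\cC_{\times\nu})=\R_+\cC$. If $f$ is prepared, then so is
$f\circ R_\nu$.

\subsection{Functions omitting two values}

\begin{Lem}\label{lem:diam}
Let $\cC$ have length $\ell$ and let $s:\cC^{[T]}\to\C\setminus\{0,1\}$
be holomorphic. Then $s(\cC)$ has spherical diameter $O(\ell/T)$.
\end{Lem}

\begin{proof}
We may assume that $T$ is large and $s$ is not constant. First let
$\cC$ be a disc or an annulus in $\C$, and let $|w|=|r|$ be a boundary
circle. For an annulus, $s(re^\zeta)$ is defined on $|\Re\zeta|<T$. For
a disc, $s(r\zeta)$ is defined within distance $T$ of the unit circle.
In both cases the bound on spherical derivatives shows that the image
of the circle has length $O(1/T)$.

Thus $s(\partial\cC)$ lies in two closed spherical discs of radius
$O(1/T)$. The complement $V$ of their union is connected and contains
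one of $0,1,\infty$. The set $s(\overline\cC)\cap V=s(\cC)\cap V$ is
closed and open in $V$ and misses that point, so it is empty. Hence the
connected set $s(\overline\cC)$ lies in the two discs and has diameter
$O(1/T)$. Exhausting by annuli gives the same bound for a punctured
disc together with its outer circle.

Now let $\cC=\cB\odot\cF$, and let $r$ be the outer radius of $\cF$, or
$0$ if $\cF=*$. For $(z,w)\in\cC$, the value $s(z,w)$ is within
$O(1/T)$ of $s(z,r(z))$. The latter is a holomorphic function on
$\cB^{[T]}$ that omits $0$ and $1$, and we conclude by induction.
\end{proof}

Applying this to a root of $s$ gives an estimate on an exponentially
wide range of values.

\begin{Lem}[Rigidity]\label{lem:rigid}
There is a constant $c_\ell\ge1$ with the following property. Let
$\nu,m$ be positive integers, $t\ge1$, $0<\e<1$ and
$T\ge c_\ell\,\nu m^2t/\e$. Let $\cC$ have length at most $\ell$, and
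let $s$ be a multivalued function of period $\nu$ on $\cC^{[T]}$ which
is constant or omits $0$ and $1$. Put $U=\Exp^{-1}(\cC^{[t]})$ and let
$\zeta_0\in U$.
\begin{enumerate}
\item If $e^{-m}\le|s(\zeta_0)|\le e^m$, then $|s/s(\zeta_0)-1|<\e$ on
  $U$.
\item Let $e^{-m}\le\lambda\le e^m$. If $|s(\zeta_0)|\le\lambda$, then
  $|s|<(1+\e)\lambda$ on $U$. If $|s(\zeta_0)|\ge\lambda$, then
  $|s|>(1-\e)\lambda$ on $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Assume that $s$ is not constant. Then $u=s^{1/m}$ omits $0$ and $1$ and
has period $m\nu$. By~\eqref{eq:margins} it is a function on the
extension of $(\cC^{[t]})_{\times m\nu}$ with margin $T/(3tm\nu)$. By
Lemma~\ref{lem:diam}, $u(U)$ has spherical diameter
$O(\ell\e/(c_\ell m))$. In (1) we have $1/e\le|u(\zeta_0)|\le e$, so
for large $c_\ell$ we get $u/u(\zeta_0)=1+O(\ell\e/(c_\ell m))$ on $U$.
Taking $m$-th powers gives (1). For (2), if $|s|=\lambda$ at some point
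of $U$, apply (1) at that point. Otherwise $|s|-\lambda$ has constant
sign on the connected set $U$.
\end{proof}

\subsection{Compatibility of roots}

\begin{Lem}\label{lem:root}
Let $\Delta(z,\xi)$ be a nonzero polynomial in $\xi$ whose coefficients
are holomorphic functions compatible with a cell. Then every continuous
function $u$ with $\Delta(z,u(z))=0$ is compatible with that cell.
\end{Lem}

\begin{proof}
Write $\Delta=\xi^n\Delta_1$, where $\Delta_1(z,0)$ has no zeros. Near
a zero of $u$ we have $\Delta_1(z,u(z))\ne0$, and hence $u=0$. So the
zero set of $u$ is open as well as closed.
\end{proof}

\section{Covering the fibers}
\label{sec:fibers}

In this section we carry out the inductive step for polynomials in the
last variable. Let $\cC=\cB\odot\cF$ be a (real) cell of length $\ell$
with $\cF\ne*$, for which $\cC^{[a]}$ is defined. Let
$P_1,\dots,P_M\in\cO_b(\cB^{[a]})[w]$ be (real) polynomials of degree
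at most $d$, where $d\ge1$. We add to this list the polynomials $w$ and
$w-r$, for each radius $r$ of $\cF$.

\subsection{The projection set}

The \emph{means} of an ordered pair $y,y'$ are
\[
 \frac{y+y'}2\qquad\text{and}\qquad\frac{y+y'}2+\frac{y-y'}{2i}.
\]
Both equal $y$ when $y'=y$. When $y'=\bar y$ they are $\Re y$ and
$\Re y+\Im y$. Means of distinct roots are needed only in the real
case.

For a polynomial $Q$ of degree $n$ with leading coefficient $q$, put
\[
 \Delta_Q(\xi)=\prod_{u,u'}\bigl(\xi-q(u-u')\bigr),
\]
where $u$ and $u'$ each run over the $2n^2$ means of ordered pairs of
roots of $Q$, counted with multiplicity. The roots multiplied by $q$
are the roots of the monic polynomial $q^{n-1}Q(w/q)$. So the
coefficients of $\Delta_Q$ are universal polynomials of degree
$\poly(n)$ in the coefficients of $Q$. These polynomials are real,
because the conjugate of a mean of $y,y'$ is a mean of
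$\bar y',\bar y$.

A \emph{truncation} of $P_k$ is the sum of its terms up to some degree.
Let $\cD\subset\cO_b(\cB^{[a]})$ consist of the coefficients of the
$P_k$, and of the coefficients of $\Delta_Q$ for all products $Q$ of
two truncations of polynomials in our list. It has $\poly(M,d)$
elements, and they are real in the real case.

\begin{Prop}\label{prop:fibers}
For every $b\ge1$ there is $T=\poly_\ell(d,1/a,b)$ with the following
property. Let $\hat\cB$ be a (real) cell of length $\ell-1$, and let
$h:\hat\cB^{[T]}\to\cB^{[a]}$ be a (real) holomorphic map compatible
with $\cD$. Then there are $\poly_\ell(M,d,1/a,b)$ (real) cells
$\cE=\hat\cB_{\times\nu}\odot\hat\cF$ with $\nu\le d^3$, and (real)
maps
\begin{equation}\label{eq:f}
 f:\cE^{[b]}\to\cC^{[a]},\qquad
 f(z,w)=\bigl(h(R_\nu z),\ \phi(z)\pm w\bigr),
\end{equation}
such that:
\begin{enumerate}
\item Each $f$ is compatible with all the $P_k$.
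\item The sets $f(\cE)$ contain all points $(h(z),w)\in\cB^{[a]}\odot\cF$
  with $z\in\hat\cB$. In the real case, the sets $f(\R_+\cE)$ contain
  all such points with $z\in\R_+\hat\cB$ and $w\in\R$.
\item The function $\phi$ and the radii of $\hat\cF$ are bounded. They
  are linear combinations, with constant coefficients, of at most six
  holomorphic roots of the nonzero polynomials among
  $P_k(h(R_\nu z),\cdot)$.
\end{enumerate}
The minus sign occurs only in the real case.
\end{Prop}

The rest of the section proves this proposition. We identify functions
on $\cB^{[a]}$ with their pullbacks by $h$, and put
\[
 t=2c_\ell b/a,\qquad K=8e^t,\qquad m=\lceil2\log K\rceil,\qquad
 T=10c_\ell d^6m^2t.
\]

\subsection{The roots}

Discard the $P_k$ that vanish identically over $\hat\cB^{[T]}$. Each of
the others equals one of its truncations, with a leading coefficient
that has no zeros. Let $Q$ be a product of two of them. Since the
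coefficients of $\Delta_Q$ are compatible, the number of vanishing
differences $u-u'$ is the same at all points. By continuity of roots, a
difference that is nonzero at a point remains nonzero nearby. Hence a
difference that vanishes at a point also vanishes nearby.

In particular multiple roots do not split, so the roots of the $P_k$
are multivalued functions on $\hat\cB^{[T]}$. By (a), each has a period
at most $d$. Moreover, any two means of roots of $Q$ are identical or
nowhere equal.

We define a set $X$ of \emph{centers}. In the complex case it is the
set of all roots. In the real case, if $y$ is a root of $P_k$ then so
is $y^*(\zeta)=\overline{y(\bar\zeta)}$, with the same period. We let
$X$ consist of the means of all pairs $y,y^*$. These are real at real
$\zeta$. In both cases $X$ contains $0$ and the radii of $\cF$.

Let $Y$ be the union of $X$ and the set of roots. Any two elements of
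$Y$ are identical or nowhere equal. So for $c,x,y\in Y$ with $x\ne c$,
the ratio
\begin{equation}\label{eq:ratio}
 s=\frac{y-c}{x-c}
\end{equation}
is constant or omits $0$ and $1$. It has a period at most $d^3$. By the
choice of $T$, Lemma~\ref{lem:rigid} applies to all these ratios on
$U=\Exp^{-1}(\hat\cB^{[d^3t]})$, with our $m$ and with $\e=1/10$.

\subsection{The piece containing a given point}

Take a point $(h(\Exp\zeta_0),w_0)$ as in (2), with $\zeta_0$ real in
the real case. We write $y^0$ for $y(\zeta_0)$. Choose $c\in X$ with
$c^0$ nearest to $w_0$, and put $R=|w_0-c^0|$. For every $y\in Y$,
\begin{gather}
 |w_0-y^0|\ge R, \label{eq:nearest}\\
 \tfrac13|x^0-c^0|\le|y^0-c^0|\le3|x^0-c^0|
 \quad\text{for some }x\in X. \label{eq:compare}
\end{gather}
This is clear for $y\in X$. If $y$ is a root in the real case, then
\eqref{eq:nearest} holds because $|w_0-y^0|\ge|w_0-\Re y^0|$. For
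\eqref{eq:compare}, take whichever of $\Re y^0$ and $\Re y^0+\Im y^0$
is farther from $c^0$.

We now choose a function $\phi$ and a fiber $\hat\cF$ over $U$ such
that $w_0-\phi^0\in\hat\cF(\zeta_0)$ and
\begin{equation}\label{eq:avoid}
 \text{either }\hat\cF=*\text{ and }\phi\in X,\quad\text{or }
 y-\phi\notin\hat\cF^{[t]}\text{ on }U\text{ for all }y\in Y.
\end{equation}

\subsubsection{A point}
If $R=0$, take $\phi=c$ and $\hat\cF=*$. From now on $R>0$.

\subsubsection{A disc}
Suppose that $R/K\le|x^0-c^0|\le KR$ for some $x\in X$. Put
$\eta=1/(10(1+t))\le1/20$. Fix once and for all a set $\cN\subset\C$ of
$O(\eta^{-2}\log K)=O(t^3)$ points, such that every $\tau_0$ with
$1/K\le|\tau_0|\le K$ satisfies $0<|\tau_0-\tau|<\eta|\tau|$ for some
$\tau\in\cN$. In the real case $\tau_0$ and $\cN$ are taken real.
Choose such a $\tau$ for $\tau_0=(w_0-c^0)/(x^0-c^0)$, and set
\[
 \phi=c+\tau(x-c),\qquad\hat\cF=D\bigl(\eta\tau(x-c)\bigr).
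\]
Then $w_0-\phi^0$ is a nonzero point of $\hat\cF(\zeta_0)$.

If \eqref{eq:avoid} fails for $y$ at $\zeta\in U$, then the
ratio~\eqref{eq:ratio} satisfies $|s(\zeta)-\tau|<|\tau|/10$. In
particular $e^{-m}\le|s(\zeta)|\le e^m$, and Lemma~\ref{lem:rigid}(1)
gives $|s(\zeta_0)-s(\zeta)|<0.11|\tau|$. Hence
\[
 |s(\zeta_0)-\tau_0|<(0.11+0.1+0.05)|\tau|<|\tau_0|.
\]
This says that $|y^0-w_0|<R$, contrary to~\eqref{eq:nearest}.

\subsubsection{An annulus}
Otherwise every $x\in X$ is either \emph{near}, with $|x^0-c^0|<R/K$,
or \emph{far}, with $|x^0-c^0|>KR$. The center $c$ is near. If $r$ is
the outer radius of $\cF$, then
\[
 R\le|w_0|<|r^0|\le|0-c^0|+|r^0-c^0|,
\]
so one of $0,r$ is far. Let $x_-$ maximize $|x^0-c^0|$ among the near
centers, and let $x_+$ minimize it among the far ones. Set
\[
 \phi=c,\qquad
 \hat\cF=A\Bigl(\frac K2(x_--c),\ \frac2K(x_+-c)\Bigr),
\]
understood as a punctured disc if $x_-=c$. It contains $w_0-c^0$ at
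$\zeta_0$. The ratio $|x_--c|/|x_+-c|$ is less than $K^{-2}$ at
$\zeta_0$, hence less than $4K^{-2}$ on $U$ by
Lemma~\ref{lem:rigid}(2). So $\hat\cF$ is a basic fiber at every point
of $U$, and
\[
 \hat\cF^{[t]}=\bigl\{4|x_--c|<|w|<\tfrac14|x_+-c|\bigr\}.
\]
By~\eqref{eq:compare}, each $y\in Y$ satisfies $|y-c|\le3|x_--c|$ or
$|y-c|\ge\frac13|x_+-c|$ at $\zeta_0$. By Lemma~\ref{lem:rigid}(2), the
same inequality holds on $U$ with $4$ in place of $3$. (If $x_-=c$, the
first inequality forces $y=c$.) This proves~\eqref{eq:avoid}.

\subsection{Conclusion}

The pair $\phi,\hat\cF$ is determined by at most three centers and
possibly an element of $\cN$. So only $\poly(M,d,t)$ pairs occur as the
point varies. Let $\nu\le d^3$ be the product of the periods of these
centers. Then $\phi$ and $\hat\cF$ are defined on
$\hat\cB_{\times\nu}^{[t]}$. Put $\cE=\hat\cB_{\times\nu}\odot\hat\cF$
and define $f$ on $\cE^{[t]}$ by~\eqref{eq:f}. In the complex case we
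take the plus sign. In the real case $\cE$ and $\phi$ are real, and we
take the sign of $w_0-\phi^0$. The given point then lies in $f(\cE)$,
respectively in $f(\R_+\cE)$, which proves (2). By~\eqref{eq:avoid},
$f$ is compatible on $\cE^{[t]}$ with each linear factor of each $P_k$,
which proves (1).

It remains to see that $f(\cE^{[b]})\subset\cC^{[a]}$. Let $r$ be a
radius of $\cF$. Since $f$ is compatible with $w$ and $w-r$, the
function $s=(w/r)\circ f$ on $\cE^{[t]}$ is constant or omits $0$ and
$1$. At the point of $\cE$ just found, $|s|<1$ if $r$ is outer and
$|s|>1$ if $r$ is inner. As $t=2c_\ell b/a$, Lemma~\ref{lem:rigid}(2)
applies on $\cE^{[b]}$ with $\nu=m=\lambda=1$ and $\e=a/2$. It gives
$|s|<1+a/2$, respectively $|s|>1-a/2\ge e^{-a}$. If $\cF$ is a
punctured disc, then $w\circ f$ is nonzero at that point, and hence
everywhere. This proves the inclusion. Since $\cC^{[a]}$ is bounded, so
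are $\phi$ and the radii of $\hat\cF$ on $\hat\cB_{\times\nu}^{[b]}$.
This completes (3) and the proof of Proposition~\ref{prop:fibers}.
\qed

\section{Proof of the CPT}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:cpt}. Both cases proceed by
induction on $\ell$, and the case $\ell=0$ is trivial. Write
$\cC=\cB\odot\cF$. Whenever $\cF=*$, the $F_k$ are functions on the
base and the inductive hypothesis applies directly. So we assume
$\cF\ne*$.

\subsection{Proof in the algebraic case}

We first replace algebraic functions by polynomials.

\begin{Lem}\label{lem:derivative}
Let $F$ be holomorphic on a cell, with $Q(z,F(z))=0$ for a nonzero
polynomial $Q(z,\xi)$. Let $f$ be a holomorphic map from another cell
into this one. Then some derivative $Q_\alpha=\partial_z^\alpha Q$
satisfies $Q_\alpha(f,\cdot)\not\equiv0$ and $Q_\alpha(f,F\circ f)=0$.
\end{Lem}

\begin{proof}
Some $Q_\alpha$ has a nonzero constant among its coefficients in $\xi$,
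so we can choose $\alpha$ of least order with
$Q_\alpha(f,\cdot)\not\equiv0$. Apply $\partial^\alpha$ to the identity
$Q(z,F(z))=0$. Every term other than $Q_\alpha(z,F)$ has a factor
$(\partial_\xi^kQ_{\alpha'})(z,F)$ with $|\alpha'|<|\alpha|$, and this
factor vanishes on the image of $f$.
\end{proof}

Complexities are estimated as follows. Suppose that $u_1,\dots,u_n$
have complexity $\beta$ and that $y$ is holomorphic with $Q(u,y)=0$,
where $\deg Q\le\beta$ and $Q(u,\cdot)\not\equiv0$. The Zariski closure
of the graph of $(u,y)$ is then a component of an intersection of $n+1$
hypersurfaces of degree at most $\beta$. By B\'ezout's inequality and
projection, $y$ has complexity $\beta^{n+1}$. So complexity grows only
polynomially when we form polynomial expressions in boundedly many
functions or take roots. By Lemma~\ref{lem:derivative}, the same holds
for compositions.

Now choose $Q_k\ne0$ of degree at most $\beta$ with $Q_k(z,F_k)=0$. In
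the real case we may take $Q_k$ real, by passing to its real or
imaginary part. Consider all coefficients in $\xi$ of all the
derivatives $\partial_z^\alpha Q_k$. These are $M\poly_\ell(\beta)$
polynomials of degree at most $\beta$ in the coordinates of $\cC$. By
Lemmas~\ref{lem:derivative} and~\ref{lem:root}, a map into $\cC^{[a]}$
that is compatible with them is compatible with all the $F_k$.

View them as polynomials in the last coordinate and form the set $\cD$.
It consists of $\poly_\ell(M,\beta)$ polynomials of degree
$\poly(\beta)$ in the base coordinates and the radii of $\cF$, so its
elements have complexity $\poly_\ell(\beta)$. Let $T$ be given by
Proposition~\ref{prop:fibers}. By induction, $\cB$ has a (real) cover
by $\poly_\ell(\beta,M,1/a,b)$ prepared maps
$h:\hat\cB^{[T]}\to\cB^{[a]}$ that are compatible with $\cD$ and have
complexity $\poly_\ell(\beta)$.

Apply Proposition~\ref{prop:fibers} to each $h$. The resulting
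maps~\eqref{eq:f} form a (real) cover of the required size, compatible
with the $F_k$. They are prepared because $h\circ R_\nu$ is. By part (3)
of the proposition and the bound $\nu\le\beta^3$, the cells and maps
have complexity $\poly_\ell(\beta)$. This proves
Theorem~\ref{thm:cpt}(2). \qed

\subsection{Proof in the analytic case}
\label{sec:analytic}

\subsubsection{Two lemmas}

The first lemma reduces the general statement to the one for families.

\begin{Lem}\label{lem:definable}
If $F\in\cO_b(\cC^{[a]})$, then $\cC$, its radii and $F|_\cC$ are
definable.
\end{Lem}

\begin{proof}
By induction on the length, the radii and hence $\cC$ are definable.
Let $v$ be the tuple of all quotients $z_j/r$ and $r'/z_j$, where $r$
is the outer and $r'$ the inner radius of the $j$-th fiber. It is a
definable map from $\cC$ to the unit polydisc.

Expand $F$ in the last variable $w$, in nonnegative powers of $w/r$ and
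positive powers of $r'/w$. The latter occur only for type $A$, because
$F$ is bounded. By Cauchy's estimates, the coefficient of an $n$-th
power is a holomorphic function on $\cB^{[a]}$ bounded by
$(1+a)^{-n}\sup|F|$. Repeating this for the other variables gives
$F=\sum c_\alpha v^\alpha$ on $\cC$, with
$|c_\alpha|\le(1+a)^{-|\alpha|}\sup|F|$. So $F$ is the composition of
$v$ with a function holomorphic near the closed unit polydisc, and is
definable.
\end{proof}

The second lemma provides circles without zeros. Call a function
\emph{$p$-valent} if it is constant or takes each value at no more than
$p$ points. Fix distinct real numbers
$\theta_0,\dots,\theta_p\in(1,2)$, and put $\Omega=A(1,2)$ and
$\Omega_0=\{5/4\le|\theta|\le7/4\}$.

\begin{Lem}\label{lem:montel}
There are constants $0<\kappa<L$, depending only on $p$ and the
$\theta_j$, with the following property. If $G$ is holomorphic and
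$p$-valent on $\Omega$ and $1\le\max_j|G(\theta_j)|\le2$, then
$|G|\le L$ on $\Omega_0$, and $|G|\ge\kappa$ on some circle in
$\Omega_0$ centered at $0$.
\end{Lem}

\begin{proof}
It suffices to show that every sequence $G_n$ of such functions has a
subsequence converging locally uniformly on $\Omega$ to a holomorphic
function. Indeed, the limit is then not identically zero, so it has no
zeros on some circle in $\Omega_0$ centered at $0$.

We may assume that the $G_n$ are not constant, and that the at most
$2p$ points where $G_n\in\{0,1\}$ converge to a finite set
$E\subset\overline\Omega$. By Montel's theorem, a subsequence converges
locally uniformly on $\Omega\setminus E$ to a holomorphic function or
to $\infty$. In the first case the maximum principle gives convergence
on $\Omega$. In the second case, for large $n$ we have $|G_n|>2$ on a
small circle around each $\theta_j$, while $|G_n(\theta_j)|\le2$. Then
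$G_n$ has a zero inside each of these $p+1$ circles, which is
impossible.
\end{proof}

\subsubsection{The inductive statement}

We will cover the base more than once, and a composition of prepared
maps need not be prepared. We therefore strengthen the statement. A
\emph{chart} is a prepared map with $q_j=1$ in all coordinates that are
not annular. If $g$ is a chart, so is $g\circ R_\nu$. Given a chart $g$
on $\cC^{[a]}$, a \emph{$g$-cover} is a cover by holomorphic maps $f_j$
such that every $g\circ f_j$ is a chart. Composing a $g$-cover
$\{f_j\}$ with $(g\circ f_j)$-covers of its cells gives another
$g$-cover.

\begin{Prop}\label{prop:analytic}
Let a (real) cell $\cC^{[a]}$, a (real) chart $g$ on it and (real)
functions $F_1,\dots,F_M\in\cO_b(\cC^{[a]})$ vary in a definable family
$\Lambda$, with the exponents of $g$ bounded. For every $b\ge1$ there is
a (real) $g$-cover $\{f_j:\cC_j^{[b]}\to\cC^{[a]}\}$ of size
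$\poly_\Lambda(1/a,b)$, compatible with the $F_k$. Its cells and maps
vary in a definable family that depends only on $\Lambda$, and the
exponents of $g\circ f_j$ are bounded in terms of $\Lambda$.
\end{Prop}

For $g=\id$ this is Theorem~\ref{thm:cpt}(1). For a single cell and
arbitrary $F_k\in\cO_b(\cC^{[a]})$, apply Lemma~\ref{lem:definable} to
the cell $\cC^{[a/3]}$, whose extension with margin $a/3$ lies in
$\cC^{[a]}$. The data on $\cC^{[a/3]}$ then form a definable family with
one member. So Proposition~\ref{prop:analytic} completes the proof of
Theorem~\ref{thm:cpt}. We prove it in three steps, writing
\[
 g(z,w)=\bigl(g'(z),\ \pm w^q+\psi(z)\bigr).
\]

\subsubsection{Uniformity over families}

Every function constructed below arises from the data and the inductive
hypothesis by a bounded number of the following operations: arithmetic
with arbitrary constants, composition, restriction to an extension
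(whose scaling factors are treated as parameters), forming symmetric
functions of the zeros in a fiber, and choosing a holomorphic root of a
polynomial. In the last operation distinct roots never meet, so the
graph of the chosen root is a connected component of the zero set.
By~\secref{sec:quoted}, each operation therefore leads from one
definable family to another, which depends on neither $a$ nor $b$.
Exponents are only multiplied by bounded integers. We will not repeat
these remarks.

\subsubsection{The case of polynomials, with $q=1$}
\label{sec:step1}

Suppose that $q=1$ and that the $F_k$ are polynomials in $w$ of bounded
degree, with coefficients in $\cO_b(\cB^{[a]})$. Let $\cD$ and $T$ be as
in Proposition~\ref{prop:fibers}. By induction, $\cB$ has a $g'$-cover
of size $\poly_\Lambda(1/a,b)$ by maps $h:\hat\cB^{[T]}\to\cB^{[a]}$
compatible with $\cD$. Apply Proposition~\ref{prop:fibers} to each $h$.
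For the resulting maps,
\[
 g\circ f=\bigl(g'\circ h\circ R_\nu,\
 \pm(\phi\pm w)+\psi\circ h\circ R_\nu\bigr)
\]
is a chart, again with last exponent $1$. These maps form the required
$g$-cover.

\subsubsection{Reduction to polynomials, with $q=1$}
\label{sec:step2}

Let $q=1$ and let the $F_k$ be arbitrary. Applying~\secref{sec:step1}
with no functions and $b=1$, we may assume that $a=1$, at the cost of a
factor $\poly_\Lambda(1/a)$ in the size. By o-minimality there is $p$,
depending only on the family, such that every $F_k(z,\cdot)$ is
$p$-valent on $\cF^{[1]}(z)$. For each $k$ and each radius $r$ of
$\cF$, define a function on $\cB^{[1]}\times\Omega$ by
\[
 H(z,\theta)=
 \begin{cases}
  F_k(z,\theta r(z))&\text{if $r$ is outer},\\
  F_k(z,r(z)/\theta)&\text{if $r$ is inner}.
 \end{cases}
\]
With $\kappa,L$ from Lemma~\ref{lem:montel}, put
$T_1=16c_\ell L/\kappa$ and $T_2=2c_\ell T_1$. By induction, take a
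$g'$-cover of $\cB$ by maps $h:\hat\cB^{[T_2]}\to\cB^{[1]}$ compatible
with all the functions $H(\cdot,\theta_j)$ and their pairwise
differences. Its size is bounded in terms of $\Lambda$. The maps
$(h,\id)$ form a $g$-cover of $\cC$, so we fix one $h$ and pull
everything back to $\hat\cB$.

If for some $H$ all the $H(\cdot,\theta_j)$ vanish identically, then
$F_k$ has $p+1$ zeros in every fiber. It then vanishes identically, and
we discard it. For each remaining $H$, fix $z_0\in\hat\cB$, choose $j$
maximizing $|H(z_0,\theta_j)|$, and put
\[
 G(z,\theta)=H(z,\theta)/H(z,\theta_j).
\]
The denominator has no zeros. Each $G(\cdot,\theta_i)$ is constant or
omits $0$ and $1$, and has modulus at most $1$ at $z_0$. By
Lemma~\ref{lem:rigid}(2), its modulus is less than $2$ on
$\hat\cB^{[T_1]}$. So Lemma~\ref{lem:montel} applies to $G(z,\cdot)$
for every $z\in\hat\cB^{[T_1]}$.

Let $S\subset\Omega_0$ be a circle on which $|G(z_0,\cdot)|\ge\kappa$.
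For $\theta\in S$, the function $s=3+G(\cdot,\theta)/L$ satisfies
$|s-3|\le1$ on $\hat\cB^{[T_1]}$. Lemma~\ref{lem:rigid}(1), with
$\nu=t=1$, $m=2$ and $\e=\kappa/(4L)$, gives
\[
 |G(z,\theta)-G(z_0,\theta)|<\kappa\qquad(z\in\hat\cB^{[1]}).
\]
Hence $H$ has no zeros on $\hat\cB^{[1]}\times S$.

Thus over $\hat\cB^{[1]}$ each $F_k$ has no zeros on the boundary
circles of a disc or annulus whose radii are constant multiples of
those of $\cF$. This disc or annulus contains $\cF^{[1/5]}$, since
$e^{1/5}<5/4$. (For type $D_\circ$, the bounded function
$F_k(z,\cdot)$ extends across $0$.) Let $P_k(z,\cdot)$ be the monic
polynomial whose roots are the zeros of $F_k(z,\cdot)$ there, counted
with multiplicity. Its degree is at most $p$. The power sums of its
roots are the integrals
\[
 \frac1{2\pi i}\oint w^n\,\frac{\partial_wF_k}{F_k}\,dw
\]
over the boundary, so its degree is constant and its coefficients are
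holomorphic in $z$. They are bounded, and real in the real case. The
functions $P_k$ and $F_k$ have the same zeros in
$(\hat\cB\odot\cF)^{[1/5]}$. We finish by applying~\secref{sec:step1}
to the $P_k$, with $a=1/5$.

\subsubsection{Reduction to $q=1$}

Let $q>1$, so that $\cF$ is annular. Let $\cC'$ be obtained from $\cC$
by raising the radii of $\cF$ to the power $q$, and put
$\pi(z,w)=(z,w^q)$. Then $\pi(\cC)=\cC'$ and
$\pi^{-1}(\cC'^{[a]})\subset\cC^{[a]}$. We have $g=g_1\circ\pi$, where
$g_1(z,u)=(g'(z),\pm u+\psi(z))$ is a chart with last exponent $1$. The
coefficients of the polynomials
\[
 \Delta_k(z,u;\xi)=\prod_{w^q=u}\bigl(\xi-F_k(z,w)\bigr)
\]
are bounded (real) holomorphic functions on $\cC'^{[a]}$.
By~\secref{sec:step2} there is a $g_1$-cover of $\cC'$ by maps
$f:\cE^{[qb]}\to\cC'^{[a]}$ compatible with these coefficients.

The last component $u$ of $f$ has no zeros. By (b), $u\circ R_q$ has
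$q$ holomorphic $q$-th roots on $\cE_{\times q}^{[b]}$. They give $q$
maps
\[
 \tilde f:\cE_{\times q}^{[b]}\to\cC^{[a]}\qquad\text{with}\qquad
 \pi\circ\tilde f=f\circ R_q,
\]
and all these maps together cover $\cC$. In the real case $u$ has
constant sign on $\R_+\cE$. We keep only the $f$ for which this sign is
positive, and take the positive root. The resulting maps are real and
cover $\R_+\cC$.

Each $F_k\circ\tilde f$ is a root of the pullback of $\Delta_k$, so
$\tilde f$ is compatible with $F_k$ by Lemma~\ref{lem:root}. Finally,
$g\circ\tilde f=g_1\circ f\circ R_q$ is a chart. This proves
Proposition~\ref{prop:analytic}, and with it Theorem~\ref{thm:cpt}.
\qed

\end{document}
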